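\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{emp}[lemma]{}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proj}{\operatorname{Proj}}
\renewcommand{\proofname}{\textsc{Proof}}

\begin{document}

\title{Classification of $\QQ$-Fano 3-folds with a K3 elephant and no
birational elliptic fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
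\maketitle

\begin{abstract}
\noindent Let $X$ be a terminal Fano 3-fold, of any Picard number and any
codimension, whose anticanonical system contains a Du Val K3 surface. We
prove that $X$ is birational to an elliptic fibration or a conic bundle,
unless it is birational to a member of one of seven families of weighted
complete intersections. The general member of each of the seven has no such
fibration. Five of the families are known hypersurface examples, and the
other two have codimension~2. The proof uses Mori theory to make the
anticanonical ring as small as possible, and then Riemann--Roch and the
geometry of the K3 surface to identify this ring.
\end{abstract}

\section{Introduction}

Cheltsov and Park \cite[Theorem 1.2]{CP06} proved that a general member of
one of the 95 families of Fano 3-fold hypersurfaces is birational to an
elliptic fibration unless the family is number 3, 60, 75, 84, 87 or~93.
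Family~3, the sextic double solid, had been treated by Cheltsov \cite{Ch00}.
Family~75 was treated independently by Ryder \cite{Ry06}, who also found all
its K3 fibrations. Recently Cheltsov and Tschinkel \cite{CT26} excluded
elliptic fibrations on every quasismooth member of families 75, 84, 87
and~93. The exceptions matter in arithmetic: when unirationality is not
available, elliptic fibrations are the main tool for proving potential
density of rational points \cite{BT99}.

Each of these results starts from the equation of the 3-fold. Terminal Fano
3-folds in general have not been classified, and it has not been known how
many more exceptions there are. We answer this for all those with a
\emph{K3 elephant}, that is, a member of $|{-K}|$ which is a K3 surface with
at worst Du Val singularities. By a \emph{low genus fibration} we mean a
dominant rational map to a surface whose general fibre is an irreducible
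curve of geometric genus 0 or~1.

\begin{thm}\label{thm:main}
Let $V$ be a projective 3-fold with terminal singularities and a K3 elephant.
Suppose that $V$ has no low genus fibration. Then $V$ is birational to a
smooth sextic double solid $X_6\subset\PP(1,1,1,1,3)$, or to an
anticanonically embedded Fano 3-fold with canonical singularities of one of
the following six types:
\[
\begin{array}{ll}
X_{30}\subset\PP(1,4,5,6,15),& X_{40}\subset\PP(1,5,7,8,20),\\
X_{36}\subset\PP(1,7,8,9,12),& X_{50}\subset\PP(1,7,8,10,25),\\
X_{18,30}\subset\PP(1,6,8,9,10,15),\qquad&
X_{24,30}\subset\PP(1,8,9,10,12,15).
\end{array}
\]
\end{thm}

\begin{thm}\label{thm:converse}
A general member of each of these seven families has no low genus fibration.
\end{thm}

Theorem~\ref{thm:main} assumes nothing about the class group, the Fano index
or the type of the terminal singularities, and $-K_V$ need not be ample.
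Theorem~\ref{thm:converse} is new only for the two families of
codimension~2, whose birational rigidity was proved by Okada \cite{Ok14}.
Family~60 is accounted for by the first type in the list: completing the
square in its equation $tu^2+f_{15}u+f_{24}=0$ gives
$w^2=f_{15}^2-4tf_{24}$ in $\PP(1,4,5,6,15)$. Some special members of
family~60 are elliptic \cite[\S3]{CT26}, so the word `general' cannot be
dropped from Theorem~\ref{thm:converse}.

The proof also yields two numerical criteria. The second has no hypothesis
on elephants.

\begin{thm}\label{thm:criteria}
Let $V$ be a projective 3-fold with terminal singularities which is not
birational to a smooth sextic double solid. Then $V$ has a low genus
fibration in each of the following cases.
\begin{itemize}
\item[(a)] $V$ has a K3 elephant and $h^0(-3K_V)\ge2$.
\item[(b)] $V$ is rationally connected and $h^0(-K_V)\ge2$.
\end{itemize}
\end{thm}

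Ryder's 3-fold $X_{30}$ has $h^0(-4K)=2$, so the number 3 in (a) is optimal.

The existence of a K3 elephant is the usual starting point for constructing
Fano 3-folds by graded rings \cite{ABR}. By Sano \cite{Sa14}, a terminal
Fano 3-fold deforms to one with a K3 elephant as soon as some anticanonical
divisor has isolated singularities. It is nevertheless a restriction. We do
not treat 3-folds that have $h^0(-K)\le1$ and no K3 elephant, and we prove no
new case of potential density.

\subsection*{Outline of paper}

In \S\ref{sec:constr} we show that three algebraically independent
antipluricanonical sections vanishing sufficiently along an exceptional
divisor produce either an elliptic fibration or a weak Fano model with a
smaller anticanonical ring. Repeating this leads to what we call a final
model. The use of the minimal model program for mobile systems here follows
Alexeev \cite{Al94}.

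In \S\ref{sec:excl} we show that a Gorenstein final model is a smooth sextic
double solid, and that any other has one of six baskets. The calculation
uses the unpacking of baskets introduced by J.~A.~Chen and M.~Chen
\cite{CC08}, and is done by hand.

In \S\ref{sec:rings} we determine the anticanonical ring for each of the six
baskets. Jiang \cite{Ji22} has recognised certain hypersurfaces from their
numerical invariants by a different method.

Finally \S\ref{sec:class} contains the proofs of the three theorems. The
exclusion of canonical centres needed for Theorem~\ref{thm:converse} follows
the pattern of \cite{CPR} and \cite{Ry06}.

\subsection*{What is special about the seven families?}

At a point of index $r$, every section of $-jK$ with $0<j<r$ automatically
vanishes to the order required in \S\ref{sec:constr}. So the process can stop
only if these sections are composed with a pencil. This is a severe
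condition, and in nearly all cases Riemann--Roch then gives $(-K)^3\le0$. The
six non-Gorenstein families are exactly the solutions of positive degree.

\subsection*{Conventions and assumptions}

\begin{emp}
We work over $\CC$ and use the terminology of \cite{KM}. On a terminal
3-fold $X$ we write $A=-K_X$ and $R(X)=\bigoplus_{j\ge0}H^0(X,jA)$. The
\emph{index} of a point is the Cartier index of $A$ there, and $a(E)$ is the
discrepancy of an exceptional divisor $E$ over $X$. For a mobile system
$\HH\subset|nA|$, the pair $(X,\frac1n\HH)$ is canonical if
$\ord_E\HH\le n\,a(E)$ for all exceptional $E$, and terminal if all these
inequalities are strict.
\end{emp}

\begin{emp}\label{mindisc}
Over a terminal 3-fold singularity $P$ of index $r\ge1$ there is a divisor
$E$ with centre $P$ and $a(E)=1/r$ \cite{Ka93,Ma96}. If $D\in|jA|$ then
$\ord_ED\equiv j/r \bmod\ZZ$. Hence
\[ \ord_ED\ge j\,a(E)\quad\text{if $0<j\le r$ and $P\in D$.} \]
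The condition $P\in D$ is automatic for $0<j<r$.
\end{emp}

\begin{emp}\label{RR}
Let $X$ be terminal with $A$ nef and big. Its basket $\BB$ is a list of
coprime pairs $(b_i,r_i)$ with $0<b_i\le r_i/2$, standing for points
$\frac1{r_i}(1,-1,b_i)$. The index of a non-Gorenstein point is the largest
$r_i$ among the entries it contributes. A point contributing only one entry
is a cyclic quotient singularity. Put $d_j=h^0(jA)-h^0((j-1)A)$. Vanishing
and Reid's formula \cite{Re87} give, for $j\ge1$,
\begin{equation}\label{eq:RR}
d_j=2+\frac{j^2A^3}2-\sum_i
\frac{\overline{jb_i}\,(r_i-\overline{jb_i})}{2r_i},
\end{equation}
where the bar denotes the least nonnegative residue modulo $r_i$. Thus $\BB$
and $h^0(A)$ determine the Hilbert function of $R(X)$. Only finitely many
baskets occur, since $\sum(r_i-1/r_i)\le24$ by \cite{KMMT}.
\end{emp}

\section{Constructions}\label{sec:constr}

\subsection{Elephants}

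\begin{lemma}\label{lem:mfs}
A 3-fold has a low genus fibration if it is birational to a Mori fibre space
over a curve or a surface, or if it has a pencil of rational surfaces.
\end{lemma}

\begin{proof}
The second case reduces to the first by a relative minimal model program
(MMP). A conic bundle is a low genus fibration. For a del Pezzo fibration,
take a general anticanonical pencil on the generic fibre.
\end{proof}

\begin{emp}\label{form}
Let $S$ be a K3 elephant on a terminal 3-fold $X$, and let $\omega$ be a
rational 3-form with divisor $-S$. By inversion of adjunction
\cite[5.50]{KM} the pair $(X,S)$ is plt. It is canonical because $K_X+S$ is
Cartier, so
\begin{equation}\label{eq:can}
\ord_ES\le a(E)\quad\text{for all exceptional }E.
\end{equation}
In other words, $S$ is the only divisor on any birational model along which
$\omega$ has a pole. Suppose that $X'$ is another projective terminal model,
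on which the divisor of $\omega$ is $-S'$, with $S'$ the birational transform
of $S$. Then $(X',S')$ is canonical. By adjunction $S'$ is normal and Du Val
with $K_{S'}\sim0$, so it is a K3 elephant of $X'$.
\end{emp}

\begin{lemma}[cf.\ \cite{Al94}]\label{lem:elephant}
Let $X$ be a projective terminal 3-fold with $H^1(\Oh_X)=H^2(\Oh_X)=0$ and no
low genus fibration. Then every linear system $\HH\subset|A|$ of positive
dimension is mobile, and its general member is a K3 elephant.
\end{lemma}

\begin{proof}
Let $F$ be the fixed part of $\HH$. Choose a resolution $W\to X$, with
exceptional divisors $E_i$, on which the mobile part $\MM$ is free. Then
\[ K_W+\MM\sim_\QQ D:=\textstyle\sum e_iE_i-F_W,\qquad
e_i=a(E_i)-\ord_{E_i}\HH, \]
where $F_W$ is the birational transform of $F$. Let $\Delta$ be the average
of three general members of $\MM$, and run an MMP for the terminal pair
$(W,\Delta)$. The components of $\Delta$ move, so none is contracted. The
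result $(W',\Delta')$ is therefore terminal, and hence so is $(W',\MM')$.

Suppose that we reach a Mori fibre space. By Lemma~\ref{lem:mfs}, $W'$ is
Fano with Picard number~1. A general $G\in\MM'$ is ample, $(W',G)$ is plt,
and $-(K_{W'}+G)$ is ample. So $G$ is a log del Pezzo surface, hence
rational. A general pencil in $\MM'$ now contradicts Lemma~\ref{lem:mfs}.

Thus $K_{W'}+\Delta'$ is nef. On a common resolution $p\colon U\to W$, the
divisor $p^*D-N$ is then nef for some $N\ge0$. Its pushforward to $X$ is
$\le0$, so $p^*D-N\le0$ by the negativity lemma. Being nef, it is zero.
Hence $D\ge0$, which says that $F=0$ and $(X,\HH)$ is canonical. A general
$S\in\HH$ is therefore normal and Du Val, with $K_S\sim0$. The sequence
$0\to\Oh_X(K_X)\to\Oh_X\to\Oh_S\to0$ and Serre duality give $h^0(\Oh_S)=1$
and $h^1(\Oh_S)=0$.
\end{proof}

\subsection{Smaller anticanonical rings}

From here to the end of \S\ref{sec:rings}, $V$ satisfies the hypotheses of
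Theorem~\ref{thm:main}. A \emph{model} is a pair $(X,S)$, where $X$ is a
projective $\QQ$-factorial terminal 3-fold birational to $V$ with $A$ nef and
big, and $S$ is a K3 elephant of $X$. We write $x\in H^0(A)$ for an equation
of~$S$.

\begin{prop}\label{prop:descent}
Let $(X,S)$ be a model. Let $\HH\subset|nA|$ be a mobile system which
contains $nS$ and whose image has dimension at least~2. If $(X,\frac1n\HH)$
is not terminal, there is a model $(X',S')$ such that $R(X')$ is a proper
graded subring of $R(X)$. This subring contains every section some power of
which defines a member of~$\HH$.
\end{prop}

\begin{proof}
By \eqref{eq:can}, $\frac1n\ord_E\HH\le\ord_ES\le a(E)$ for all exceptional
$E$, so $(X,\frac1n\HH)$ is canonical. Put
$\Delta=\frac1{3n}(H_1+H_2+H_3)$, with $H_i\in\HH$ general. A log resolution
of $\HH$ shows that $(X,\Delta)$ is canonical and klt, and that its
exceptional divisors of discrepancy zero are exactly the finitely many $E_i$
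with $\ord_{E_i}\HH=n\,a(E_i)$. By hypothesis there is at least one.

Let $Y\to X$ be a $\QQ$-factorial model extracting exactly the $E_i$
\cite[1.4.3]{BCHM}. Then $(Y,\Delta_Y)$ is terminal and
$K_Y+\Delta_Y\sim_\QQ0$. We also have $\ord_{E_i}S=a(E_i)$, so the form
$\omega$ of \ref{form} has divisor $-S_Y$. For small rational
$\varepsilon>0$, run an MMP for
\[ K_Y+(1+\varepsilon)\Delta_Y\sim_\QQ-\varepsilon K_Y. \]
This class is mobile, so only flips occur. We reach a terminal 3-fold $X'$
with $-K_{X'}$ nef, and hence semiample by log abundance \cite{KMM}. Its
Iitaka dimension is at least~2 because of $\HH$. If it were~2, the
anticanonical morphism would be a fibration in curves of genus~1. So
$-K_{X'}$ is big, and $(X',S')$ is a model by~\ref{form}.

The ring $R(X')=R(Y)$ consists in degree $j$ of the sections $s\in H^0(X,jA)$
with $\ord_{E_i}s\ge j\,a(E_i)$ for all $i$. This gives the last assertion.
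The subring is proper because some $|jA|$ with $j>0$ is free and $a(E_i)>0$.
\end{proof}

\begin{defn}\label{def:final}
A model $(X,S)$ is \emph{final} if the following hold.
\begin{itemize}
\item[(1)] If $X$ is Gorenstein, then $(X,\HH)$ is terminal for every
$\HH\subset|A|$ of dimension at least~2.
\item[(2)] For every point $P$ of index $r\ge2$, the sections of
$A,2A,\dots,rA$ that vanish at $P$ generate an algebra of transcendence
degree at most~2.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:final}
A final model exists. If $h^0(-3K_V)\ge2$, it can be chosen with
$h^0(3A)\ge2$.
\end{prop}

\begin{proof}
Take a small $\QQ$-factorialisation of $V$ and run the $K$-MMP. The elephant
is not uniruled, so it is not contracted. We end at a Mori fibre space,
which is Fano by Lemma~\ref{lem:mfs}. By \ref{form} this is a model, and
$h^0(-3K)$ has not decreased. We now show that
Proposition~\ref{prop:descent} applies to any model that is not final.

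Suppose that (1) fails for $\HH$. By Lemma~\ref{lem:elephant}, $\HH$ is
mobile and we may replace $S$ by a general member of $\HH$. This member is
irreducible and $\dim\HH\ge2$, so the image of $\HH$ is not a curve. The
proposition applies with $n=1$, and the new model has $h^0(A)\ge3$.

Suppose that (2) fails at $P$, and let $\Sigma$ be the set of nonzero
sections in question. Put $n=r!$, and let $\HH$ be spanned by the powers
$s^{n/\deg s}$ with $s\in\Sigma$. Since $x\in\Sigma$, we have $nS\in\HH$.
Take $s\in\Sigma$ outside $\CC[x]$ and divide it by the largest possible
power of $x$. The quotient is still in $\Sigma$, by \ref{mindisc}, and does
not vanish on $S$. Hence $\HH$ is mobile. Its image has dimension at
least~2, and $(X,\frac1n\HH)$ is not terminal by~\ref{mindisc}. So the
proposition applies, and $\Sigma\subset R(X')$. If $r\ge4$, then $\Sigma$
contains all nonzero sections of $3A$. If $r\le3$, it contains $x$ and a
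section of degree at most~3 outside $\CC[x]$. In both cases the condition
$h^0(3A)\ge2$ is preserved.

At each step the Hilbert function decreases in some degree and increases in
none. By \ref{RR} only finitely many Hilbert functions can occur, so the
process stops.
\end{proof}

\section{Exclusions}\label{sec:excl}

In this section and the next, $(X,S)$ is a final model.

\subsection{Gorenstein models}

\begin{prop}\label{prop:gor}
If $X$ is Gorenstein, it is a smooth sextic double solid.
\end{prop}

\begin{proof}
We have $h^0(A)=\frac12A^3+3\ge4$. Passing through a point, or containing an
irreducible curve $\Gamma$ with $A\Gamma=0$, imposes at most one condition on
$|A|$. So \ref{def:final}(1) and \ref{mindisc} show that $X$ has no singular
point and no such curve. Thus $X$ is a smooth Fano 3-fold.

We now use the classification \cite{IP99}. A smooth Fano 3-fold with Picard
number or Fano index greater than~1 is birational to a conic bundle or a del
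Pezzo fibration. In the remaining cases $A$ is very ample, or $X$ is a
double quadric, or $X$ is a sextic double solid. If $A$ is very ample, then
$h^0(A)\ge5$ and $X$ contains a line, by Shokurov's theorem. The members of
$|A|$ containing the line violate \ref{def:final}(1). On a double quadric,
projection from a general line of the quadric has fibres of genus~1.
\end{proof}

\subsection{Baskets}

Assume from now on that $X$ is not Gorenstein, and let $r\ge2$ be the largest
index of a point of $X$. All non-Gorenstein points lie on $S$. Put $L=A|_S$.
The sheaves $\Oh_X(jA)$ are Cohen--Macaulay \cite[5.25]{KM}, so there are
exact sequences
\[ 0\to\Oh_X((j-1)A)\to\Oh_X(jA)\to\Oh_S(jL)\to0. \]
By Nakayama's lemma, the Cartier index of $L$ at a point of $S$ equals the
index of that point on $X$. By Kawamata--Viehweg vanishing,
\[ R_S:=\textstyle\bigoplus_{j\ge0}H^0(S,jL)=R(X)/(x),\qquad d_j=h^0(S,jL). \]
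Let $m$ be the least positive integer with $d_m\ne0$.

\begin{lemma}\label{lem:growth}
\textup{(a)} For $0<j<r$ we have $d_j=1$ if $m\mid j$, and $d_j=0$ otherwise.

\textup{(b)} We have $d_r\le2$. If $m<r$ and $m\nmid r$, then $d_r\le1$, and
a nonzero section of $rL$ vanishes at no point of index~$r$.
\end{lemma}

\begin{proof}
Let $P$ have index $r$. Let $s,s'\in R_S$ be nonzero sections of positive
degree at most $r$ that vanish at $P$. If they were algebraically
independent, their lifts together with $x$ would contradict
\ref{def:final}(2). So $\dv s/\deg s=\dv s'/\deg s'$. In particular
$d_r\le2$.

If $m\ge r$ there is nothing more to prove. Otherwise take $s'=y$ of
degree~$m$, and write $\deg s=qm+k$ with $0\le k<m$. Then $s/y^q$ is a
nonzero section of $kL$. Hence $k=0$ and $s$ is proportional to $y^q$. Both
statements follow.
\end{proof}

\begin{prop}\label{prop:baskets}
The invariants of $X$ are given by one row of the following table.
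\[
\begin{array}{c|c|l|c|l}
m&r&\BB&A^3&\text{type}\\\hline
4&5&2\times(1,2),\ (1,3),\ (1,4),\ 2\times(1,5)&1/60&X_{30}\\
5&7&2\times(2,5),\ (1,4),\ (1,7)&1/140&X_{40}\\
6&8&2\times(1,2),\ 2\times(1,3),\ (1,5),\ (1,8)&1/120&X_{18,30}\\
7&8&(3,7),\ (1,3),\ (1,4),\ (1,8)&1/168&X_{36}\\
7&8&(1,2),\ (2,5),\ (2,7),\ (1,8)&1/280&X_{50}\\
8&9&(1,2),\ (2,5),\ (1,3),\ (1,4),\ (1,9)&1/180&X_{24,30}
\end{array}
\]
\end{prop}

In each row $h^0(A)=1$, and $\BB$ is the basket of a general complete
intersection of the type shown \cite{Fl00}. So $R(X)$ has the same Hilbert
series as that complete intersection.

\begin{proof}
We use only \eqref{eq:RR}, Lemma~\ref{lem:growth} and the inequality $A^3>0$.

If $r\le4$, every $r_i$ divides $r$ or $r-1$, and \eqref{eq:RR} gives
\[ r(r-1)A^3=d_r+d_{r-1}-d_1-2. \]
By Lemma~\ref{lem:growth} the right side is $\le0$. Indeed, if $d_{r-1}>d_1$
then $m\ge2$ divides $r-1$, so $d_r\le1$. Hence $r\ge5$.

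Put $\sigma=\sum b_i$ and $\Delta_j=\sum_i\sum_{k\ge1}\max(jb_i-kr_i,0)$.
Dividing $jb_i$ by $r_i$ with remainder turns \eqref{eq:RR} into
\begin{equation}\label{eq:int}
d_j=2+j^2(d_1-2)+\binom j2\sigma-\Delta_j,\qquad
A^3=2d_1-4+\sigma-\sum\frac{b_i^2}{r_i}.
\end{equation}
As $\Delta_2=0$, we have $\sigma=6-4d_1+d_2$. In particular,
\begin{equation}\label{eq:m3}
d_j=(j-1)(j-2)-\Delta_j,\qquad A^3=2-\sum b_i^2/r_i\qquad\text{if }m\ge3.
\end{equation}
We shall also use the Cauchy--Schwarz inequality: entries of $\BB$ with
vector sum $(p,q)$ contribute at least $p^2/q$ to $\sum b_i^2/r_i$.

Any two consecutive vectors in the sequence
\[ (1,2),\ (2,5),\ (1,3),\ (1,4),\ (1,5),\ (1,6),\ \dots \]
form a basis of $\ZZ^2$. So each entry of $\BB$ is either in the sequence or
a positive integer combination of two consecutive members. Replacing each
entry by its summands gives a new list $\BB'$. If $r\le6$, then $\BB'=\BB$.
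Denote the multiplicities of $(1,2)$, $(2,5)$ and $(1,3)$ in $\BB'$ by
$n_2-e$, $e$ and $n_3-e$, and that of $(1,k)$ by $n_k$ for $k\ge4$. Thus
$0\le e\le\min(n_2,n_3)$.

For $j\le6$ the function $(p,q)\mapsto\max(jp-kq,0)$ is linear on each cone
spanned by consecutive vectors. So $\sigma$ and $\Delta_3,\dots,\Delta_6$ can
be computed from $\BB'$. We find $\sigma=\sum_{k\ge2}n_k$ and
\begin{gather*}
\Delta_3=n_2,\qquad \Delta_4=2n_2+n_3,\\
\Delta_5=4n_2+2n_3+n_4-e,\qquad \Delta_6=6n_2+3n_3+2n_4+n_5.
\end{gather*}
Since $r\ge5$, the numbers $d_1,\dots,d_4$ are determined by $m$. Writing
$\tau=\sum_{k\ge4}n_k/k$, we obtain the following from \eqref{eq:int}.
\[
\begin{array}{c|ccc|c|c|c}
m&n_2&n_3&\sum_{k\ge4}n_k&d_5&d_6&A^3\text{ if }\BB=\BB'\\\hline
1&1&1&1&1+e-n_4&2-2n_4-n_5&1/6+e/30-\tau\\
2&5&1&1&e-n_4&2-2n_4-n_5&1/6+e/30-\tau\\
3&1&4&1&e-n_4&2-2n_4-n_5&1/6+e/30-\tau\\
4&2&1&3&2+e-n_4&5-2n_4-n_5&2/3+e/30-\tau\\
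\ge5&2&2&2&e-n_4&2-2n_4-n_5&1/3+e/30-\tau
\end{array}
\]

\emph{Case $m\le3$.} If $r=5$, then $\tau\ge1/5$ and $e\le1$, so $A^3\le0$.
If $r\ge6$, Lemma~\ref{lem:growth}(a) for $j=5$ gives $e=n_4$. For $r=6$ this
means $e=0$ and $\tau=1/6$, so $A^3=0$. For $r\ge7$ we have $d_6=1$, so
$n_5=1$ and $e=n_4=0$. Then $\BB'$ contains no two consecutive vectors, so
$\BB=\BB'$ and $r=5$, a contradiction.

\emph{Case $m=4$.} If $r=5$, then $d_5\le1$ gives $n_4\ge1+e$, while
$60A^3=4+2e-3n_4$. Hence $e=0$ and $n_4=1$, which is type $X_{30}$. If
$r\ge6$, then $d_5=0$ and $d_6\ge0$ force $e=0$ and $n_4=2$. For $r=6$ we get
$A^3=0$. For $r\ge7$ we have $d_6=0$, so $n_5=1$. Then $\BB$ consists of two
entries $(1,2)$ and further entries with sum $(4,16)$, so $A^3\le2-1-1=0$.

\emph{Case $m\ge5$.} Let $(1,k)$ and $(1,l)$, with $4\le k\le l$, be the two
entries counted by $\sum_{k\ge4}n_k$. If $r=5$, then
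$A^3\le1/3+1/15-2/5=0$. So $r\ge6$, and $e=n_4+d_5$, where $d_5=1$ if $m=5$
and $d_5=0$ otherwise.

Suppose that $r=6$. Then $l=6$ and $A^3=1/6+e/30-1/k$. This is negative for
$k=4$, and $\le0$ for $k=5$ since then $e\le1$. If $k=6$, then $d_6=2$, so
$m\ne5$ by Lemma~\ref{lem:growth}(b). Then $e=0$ and $A^3=0$.

Hence $r\ge7$ and $d_6\in\{0,1\}$. This leaves four possibilities.

(i) $k=l=5$. Then $\BB$ has two entries $(1,5)$ and further entries with sum
$(4,10)$, so $A^3\le2-2/5-8/5=0$.

(ii) $k=5$ and $l\ge6$. Then $d_6=1$, so $m=6$ and $e=0$. If $l=6$, then
$A^3\le1/3-4/11<0$. Otherwise $\BB=\BB'$ and $A^3=2/15-1/l$, so $r=l\ge8$. By
\eqref{eq:m3}, $d_8=42-41=1$. As $6\nmid8$, Lemma~\ref{lem:growth}(a) gives
$r=8$. This is type $X_{18,30}$.

(iii) $k=4$, $l\ge6$ and $m=5$. Then $e=2$, $\BB=\BB'$ and $A^3=3/20-1/l$, so
$r=l\ge7$. Here $d_7=30-29=1$, so $r=7$. This is type $X_{40}$.

(iv) $k=4$, $l\ge6$ and $m>5$. Then $d_6=0$, so $m\ge7$, and
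\[ \BB'=(1,2),\ (2,5),\ (1,3),\ (1,4),\ (1,l). \]
The basket $\BB$ is obtained by adding together disjoint pairs of neighbours
among the first four entries. There are five ways to do this. In the table
below, the bound on $l$ comes from $A^3>0$ and shows that $r=l$. The last
column comes from \eqref{eq:m3}.
\[
\begin{array}{l|c|c|l}
\BB\text{ without }(1,l)&A^3+1/l&\text{bound}&\text{sections}\\\hline
(1,2),(2,5),(1,3),(1,4)&7/60&l\ge9&d_7=0,\ d_8=d_9=1\\
(3,7),(1,3),(1,4)&11/84&l\ge8&d_7=d_8=1\\
(1,2),(2,5),(2,7)&9/70&l\ge8&d_7=d_8=1\\
(1,2),(3,8),(1,4)&1/8&l\ge9&d_8=2\\
(3,7),(2,7)&1/7&l\ge8&d_7=2
\end{array}
\]
Lemma~\ref{lem:growth}(a) excludes the last two rows. In the first three it
gives $(m,r)=(8,9)$, $(7,8)$ and $(7,8)$. These are types $X_{24,30}$,
$X_{36}$ and $X_{50}$.
\end{proof}

\section{Anticanonical rings}\label{sec:rings}

A ring with the Hilbert series of a complete intersection could still need
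extra generators, cancelled in the series by extra relations. We show that
this does not happen for a final model.

\begin{prop}\label{prop:ring}
In each case of Proposition~\ref{prop:baskets}, $\Proj R(X)$ is a weighted
complete intersection of the type shown.
\end{prop}

The anticanonical model $\Proj R(X)$ has canonical singularities. By
vanishing and duality, $R(X)$ is Gorenstein \cite{Wa81}, and hence so is the
normal domain $R_S$. In all six cases $m<r$, $m\nmid r$ and $d_m=d_r=1$. Let
$y,z\in R_S$ be nonzero sections of degrees $m$ and $r$. By
Lemma~\ref{lem:growth}(b), the divisor $Z=\dv z$ contains no point of
index~$r$.

Let $\mu\colon\widetilde S\to S$ be the minimal resolution. Let
$\Gamma\subset S$ be an irreducible curve, with birational transform
$\widetilde\Gamma$. A point $P\in\Gamma$ of index $r_P\ge2$ contributes at
least $1-1/r_P$ to $(\mu^*\Gamma-\widetilde\Gamma)\widetilde\Gamma$. Indeed,
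the inverse Cartan matrix at $P$ has positive entries. Its diagonal entries
are at least~1 in types $D$ and $E$. In type $A_{n-1}$ they are at least
$1-1/n$, and $r_P$ divides $n$. Since $\widetilde\Gamma^2\ge-2$,
\begin{equation}\label{eq:square}
\Gamma^2\ge-2+\sum_{P\in\Gamma}(1-1/r_P).
\end{equation}

\begin{lemma}\label{lem:regular}
The sections $y,z$ form a regular sequence in $R_S$.
\end{lemma}

\begin{proof}
The morphism $S\to\Proj R_S$ contracts exactly the curves of $L$-degree zero.
As $R_S$ is normal, it is enough to show that $y$ vanishes on no component of
$Z$ of positive degree. This is clear if there is only one such component and
it has multiplicity~1, because $y/z$ has negative degree.

Otherwise some component $\Gamma$ of $Z$ has $0<L\Gamma\le\frac12LZ$. Now
$L\Gamma\in\frac1\ell\ZZ$, where $\ell$ is the least common multiple of the
indices of the points of $\Gamma$. Hence $\ell\ge2/LZ$. Using $LZ=rA^3$ and
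\eqref{eq:square}, we find the following.
\[
\begin{array}{l|c|c|c|c|c}
\text{type}&LZ&\text{indices}\ne r&\Gamma\text{ meets indices}
&Z\Gamma=rL\Gamma&\Gamma^2\\\hline
X_{30}&1/12&2,3,4&\text{impossible}&&\\
X_{40}&1/20&4,5&\text{impossible}&&\\
X_{36}&1/21&3,4,7&3,4,7&\le16/84&\ge23/84\\
X_{50}&1/35&2,5,7&2,5,7&8/70&\ge11/70\\
X_{24,30}&1/20&2,3,4,5&3,4,5&9/60&\ge13/60\\
X_{18,30}&1/15&2,3,5&2,3,5&8/30&
\end{array}
\]
When $\Gamma^2>0$ we have $Z\Gamma\ge\Gamma^2$. So only the last row needs
further argument.

There $L\Gamma=1/30$, so $\Gamma$ has multiplicity 1 or~2 in $Z$. Suppose it
is~1. At a point of index~2 on $\Gamma$ the divisor $Z\sim8L$ is Cartier, so
each exceptional curve over that point has coefficient at least~1 in
$\mu^*Z$. Therefore
\[ \tfrac8{30}=\mu^*Z\cdot\widetilde\Gamma
\ge-2+1+\tfrac23+\tfrac45=\tfrac{14}{30}, \]
which is false. If the multiplicity is~2, then $\Gamma$ is the only component
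of $Z$ of positive degree. If $y$ vanished on it, $y^2/z$ would be a nonzero
element of $R_S$ of degree~4. But $d_4=0$.
\end{proof}

\begin{proof}[\textsc{Proof of Proposition \ref{prop:ring}}]
By Lemma~\ref{lem:regular}, $B=R_S/(y,z)$ is Gorenstein of dimension~1. Its
Hilbert series is $h(T)/(1-T^w)$, with $h$ and $w$ as follows.
\[
\begin{array}{l|l|c|c}
\text{type}&h(T)&w&\rho\\\hline
X_{30}&1+T^{15}&6&3\\
X_{40}&1+T^{20}&8&4\\
X_{36}&1+T^{12}+T^{24}&9&3\\
X_{50}&1+T^{25}&10&5\\
X_{18,30}&(1+T^9)(1+T^{15})&10&5\\
X_{24,30}&(1+T^{12})(1+T^{15})&10&5
\end{array}
\]
The integer $\rho$ divides $w$, but neither $m$ nor $r$. We have
$\dim B_w=1$, and $\dim B_{N\rho}=1$ for $N\gg0$. The basket has exactly one
entry of index $\rho$, and its other indices are prime to~$\rho$.

Let $Q$ be the point of index $\rho$. It is a quotient singularity
$\frac1\rho(1,a,\rho-a)$. Applying \eqref{eq:can} to the weighted blowup with
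these weights shows that the equation of $S$ has a linear term of weight~1.
So $S$ has an $A_{\rho-1}$ point at $Q$, and $L$ generates its local class
group.

We claim that no irreducible curve $\Gamma\subset S$ through $Q$ has
$L\Gamma=0$. The curves orthogonal to the nef and big class $\mu^*L$ form an
$ADE$ configuration. So $\widetilde\Gamma$ would meet the chain over $Q$
transversally at one point of one component. Represent $L$ by an integral
Weil divisor. The coefficients of $\mu^*L$ along the chain are the nonzero
elements of $\frac1\rho\ZZ/\ZZ$, while all its other coefficients have
denominator prime to $\rho$. Hence $\mu^*L\cdot\widetilde\Gamma$ is not an
integer, which proves the claim.

It follows that $S\to\Proj R_S$ is an isomorphism near $Q$. So for every
$N\gg0$ there is a section $s_N$ of $N\rho L$ with $s_N(Q)\ne0$. As $y$ and
$z$ vanish at $Q$, the image of $s_N$ spans $B_{N\rho}$. Since $B$ is
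Cohen--Macaulay, we can fix a large $N$ for which $s_N$ is a nonzerodivisor
in $B$. Let $t$ span $B_w$. Then $ts_N\ne0$ in $B_{N\rho+w}$, so $t(Q)\ne0$.
Thus $t^{N\rho}$ is a nonzero multiple of $s_N^w$ in $B$, and $t$ is a
nonzerodivisor.

The ring $B/(t)$ is Artinian and Gorenstein with Hilbert series $h(T)$.
Multiplication into its socle is a perfect pairing. So it is $\CC[u]/(u^2)$,
$\CC[u]/(u^3)$ or $\CC[u,v]/(u^2,v^2)$, with degrees read off from $h$. It is
the quotient of $R(X)$ by a regular sequence of degrees $1,m,r,w$. Lifting
generators and relations presents $R(X)$ as a complete intersection with the
stated weights and degrees.
\end{proof}

\section{Birational classification}\label{sec:class}

\begin{proof}[\textsc{Proof of Theorem \ref{thm:main}}]
Choose a final model by Proposition~\ref{prop:final}. If it is Gorenstein,
apply Proposition~\ref{prop:gor}. Otherwise Propositions~\ref{prop:baskets}
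and~\ref{prop:ring} identify its anticanonical model.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thm:criteria}}]
Suppose that $V$ has no low genus fibration. In case (a) there is a final
model with $h^0(3A)\ge2$. Every row of Proposition~\ref{prop:baskets} has
$m\ge4$, and so $h^0(3A)=1$. The model is therefore Gorenstein, and hence a
smooth sextic double solid, contrary to hypothesis. Case (b) reduces to (a)
by Lemma~\ref{lem:elephant}.
\end{proof}

For Theorem~\ref{thm:converse} we need to know the nonterminal mobile systems
on the two families of codimension~2.

\begin{prop}\label{prop:centres}
Let $X$ be a general $X_{18,30}$ or $X_{24,30}$, with coordinates
$x,y,z,t,u,v$ in increasing order of weight. If $\HH\subset|nA|$ is mobile
and $(X,\frac1n\HH)$ is not terminal, then $\HH$ is defined by polynomials in
$x$ and $y$. In particular it is composed with a pencil.
\end{prop}

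\begin{proof}
Both $X$ and $S=X\cap\{x=0\}$ are quasismooth \cite{Fl00}. With general
coefficients suppressed, the equations of $S$ are
\[
\begin{array}{lll}
S_{18,30}:&t^2+y^3+zu=0,&v^2+u^3+y(z^3+y^4+yt^2+yzu+tv)=0,\\
S_{24,30}:&u^2+y^3+zv=0,&v^2+t^3+z^2u+ytu=0.
\end{array}
\]
Let $E$ be an exceptional divisor with $\ord_E\HH\ge n\,a(E)$, and let
$H,H'\in\HH$ be general.

\emph{Curves in the smooth locus.} If the centre of $E$ is such a curve
$\Gamma$, then $\mult_\Gamma\HH\ge n$. This gives
$n^2\le n^2A\Gamma\le AHH'=n^2A^3$, which is false.

\emph{Smooth points.} If the centre is a smooth point $P$, then
$\mult_P(H\cdot H')\ge4n^2$ \cite[\S3.2]{Ry06}. Choose a coordinate that is
nonzero at $P$. Pairing it with each other coordinate gives binomials that
vanish at $P$ and have finitely many common zeros. Their degrees are least
common multiples of two weights, so are at most 120. Hence
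$\mult_P\Gamma\le120A\Gamma$ for every irreducible curve $\Gamma$. Thus
$4n^2\le120n^2A^3\le n^2$, which is false.

\emph{Singular points.} The centre therefore contains a singular point $P$,
of type $\frac1q(1,a,q-a)$ say. By Kawamata's lemma (\cite{Ka96}, see also
\cite[\S3.3]{Ry06}), the inequality $\ord_E\HH\ge n\,a(E)$ then holds for the
weighted blowup of $P$ with these weights. For a section $s$, let $w(s)$ be
its order at $P$ for the integer weights $(1,a,q-a)$. Here $x$ is the local
coordinate of weight~1. We have shown that $w(s)\ge\deg s$ for the sections
defining $\HH$.

Define $w$ on $S$ by the weights $(a,q-a)$, and put $\lambda(s)=w(s)/\deg s$.
Suppose that $f,g$ are sections on $S$ with no common component. Their local
intersection number at $P$ is at least $w(f)w(g)/(qa(q-a))$, and their total
intersection number is $\deg f\deg g\,A^3$. So
\begin{equation}\label{eq:local}
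\lambda(f)\lambda(g)\le\kappa:=qa(q-a)A^3.
\end{equation}

Suppose first that $P$ is not the coordinate point $P_z$. The table below
gives two coordinates $f,g$ with finitely many common zeros on $S$, as the
equations show. It also gives a lower bound $\lambda_0$ for $\lambda(f)$ and
$\lambda(g)$, which follows from $w\equiv\deg \bmod q$.
\[
\begin{array}{c|ccc|cccc}
&\multicolumn{3}{c|}{X_{18,30}}&\multicolumn{4}{c}{X_{24,30}}\\\hline
(q,a)&(2,1)&(3,1)&(5,1)&(2,1)&(3,1)&(4,1)&(5,2)\\
f,g&t,v&z,u&z,t&z,v&y,t&z,v&y,z\\
\lambda_0&1/15&1/10&3/8&1/15&1/10&1/9&3/8\\
\kappa&1/60&1/20&1/6&1/90&1/30&1/15&1/6
\end{array}
\]
In each column $\lambda_0>\kappa$. Apply \eqref{eq:local} to a nonzero
section $s$ of positive degree on $S$ and a general member of the pencil
$\langle f^{\deg g},g^{\deg f}\rangle$. This gives $\lambda(s)<1$. Hence every
section of positive degree on $X$ with $w(s)\ge\deg s$ is divisible by $x$,
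contradicting the mobility of $\HH$.

So $P=P_z$, where $\kappa$ is $56/120$ or $72/180$. Here $\lambda(y)=1$.
Indeed, on $S_{18,30}$ we have $w(t)=1$ and $w(v)=7$, and the equations give
$w(u)=2$ and $w(y)=6$. On $S_{24,30}$, $y$ is the local coordinate of
weight~8. Moreover the curve $S\cap\{y=0\}$ is reduced and irreducible. It
meets $\{z=0\}$ in a finite set. In the chart $z\ne0$ it is
$\{v^2=t^6\}/\mu_8$, where the group exchanges the two branches, or
$\{t^3=u^4+u\}/\mu_9$.

As $\kappa<1$, \eqref{eq:local} shows that any section on $S$ with
$\lambda\ge1$ is divisible by $y$. By induction it is a scalar multiple of a
power of $y$. So a section $s$ of positive degree on $X$ with $w(s)\ge\deg s$
has the form $cy^k+xs'$, and $w(s')\ge\deg s'$. A second induction gives
$s\in\CC[x,y]$.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thm:converse}}]
For the five families of hypersurfaces, genus~0 is excluded by birational
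rigidity \cite{CPR}, and genus~1 by \cite[Theorem 1.2]{CP06}.

Let $X$ be as in Proposition~\ref{prop:centres}. Its class group is generated
by $A$ (see \cite{Ok14}). Suppose that $X$ has a fibration in curves of
genus~$g$. Pulling back a very ample system from the base surface gives a
mobile system $\HH\subset|nA|$ that is not composed with a pencil. So
$(X,\frac1n\HH)$ is terminal. On a resolution $W\to X$ of the fibration, with
exceptional divisors $E_i$, we therefore have
\[ K_W+\tfrac1n\HH_W\sim_\QQ\textstyle\sum a_iE_i,\qquad\text{all }a_i>0. \]
A general fibre $C$ satisfies $\HH_WC=0$, so $2g-2=\sum a_iE_iC$. If $g\le1$,
then $E_iC=0$ for all $i$. But then $0=\HH_WC=nAC>0$, a contradiction.
\end{proof}

\end{document}
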